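\documentclass[sigconf,nonacm]{acmart}
\usepackage{amsmath}
\usepackage{enumitem}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\DontPrintSemicolon
\SetArgSty{textnormal}

\newtheorem{question}{Question}
\newtheorem{invariant}{Invariant}
\newcommand{\myparagraph}[1]{\vspace{.03in}\noindent{\bf #1.}}
\newcommand{\defn}[1]{\textit{\textbf{#1}}}
\newcommand{\Open}{\textsc{Open}}
\newcommand{\Assemble}{\textsc{Assemble}}

\begin{document}

\title{Simple Batch-Parallel Link-Cut Trees and Treaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Link-cut trees are the classical data structure for path queries in a
changing forest. De Man and Dhulipala (SPAA 2026) showed that they can be
updated in parallel: in the binary-forking model, a batch of $k$ links or
cuts on $n$ vertices takes $O(k\log(1+n/k))$ expected work and $O(\log n)$
depth with high probability, and a query takes $O(\log n)$ time with high
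probability. Their proof combines concurrent joins and splits, batch
reweighting, and the sequential evert and conceal operations.

In this paper we give a simpler, self-contained proof of this theorem, with
the same bounds and the same representation of the forest. One algorithm
handles both links and cuts. It takes the search trees apart from the top
and puts them back together from the bottom. Its work is bounded by a single
lemma about a static forest, whose proof is a telescoping product. The same
two routines also give their bounds for batch joins and splits in treaps.
\end{abstract}

\maketitle

\section{Introduction}

A dynamic tree data structure stores a forest that changes by edge
insertions (links) and deletions (cuts). It answers questions such as
whether two vertices are connected, or what the values on the path between
them add up to. The link-cut tree (LCT) of Sleator and Tarjan~\cite{ST83}
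does this in logarithmic time per operation. In the \emph{parallel
batch-dynamic} version of the problem, $k$ updates arrive together, and the
goal is to apply them in $O(k\log(1+n/k))$ work and low depth.

Until recently there were two ways to reach this goal. Batch-parallel Euler
tour trees~\cite{TDB19} do not answer path queries. Structures based on tree
contraction, such as rake-compress trees~\cite{AABDW20,AB23} and UFO
trees~\cite{UFO26}, do answer them, but they are updated one level at a
time, which is costly when threads can only fork in two. De Man and
Dhulipala~\cite{DD26} added a third way. They gave the first
theoretically-efficient batch-parallel LCT, and with it the first structure
for path queries whose updates have $O(\log n)$ depth in the binary-forking
model.

Their proof, the only one we know of, has several layers. It begins with a
concurrent join and a two-phase split for treaps, whose analysis accounts
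for failed compare-and-swaps and overlapping traversals. These are extended
to biased zip-zip trees, with further passes for augmented values, reversals
and weight changes. Separate link and cut algorithms then call the
sequential evert and conceal operations of~\cite{ST83}, propagate weight
changes with a second Euler tour, and issue batches of suffix-sum queries.
Finally, the work is charged to a union of root paths, which is bounded by
an induction on its branching structure. This suggests the following
question.

\begin{question}\label{q:main}
Can the bounds for batch-parallel link-cut trees be proved directly, without
concurrent joins and splits and without the sequential link-cut tree
operations?
\end{question}

In this paper we answer Question~\ref{q:main} in the affirmative. Once the
roots and the random bits are fixed, the forest determines the shape of the
data structure. So there is no need to reach the new structure through a
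sequence of legal operations. We detach the nodes that may be out of place
and rebuild on top of the subtrees that remain. To count the detached nodes,
we identify a set of \emph{critical} vertices, outside of which no weight or
heavy child changes in an essential way. Every detached node is an ancestor
of a critical vertex in the old structure or in the new one. The critical
set is the same for both, so one static bound serves twice.

In summary, our contributions are the following:
\begin{itemize}[leftmargin=*,topsep=0pt,itemsep=0pt]
\item \textbf{Two routines.} A top-down recursion, \Open{}, and a bottom-up
loop, \Assemble{}, do all of the restructuring. Neither ever retries a step.
They yield the treap bounds of~\cite{DD26} at once
(Theorem~\ref{thm:treap}).
\item \textbf{Batch-parallel link-cut trees.} We prove the LCT theorem
of~\cite{DD26} for arbitrary forests (Theorem~\ref{thm:lct}). The proof uses
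none of their lemmas and no earlier analysis of link-cut trees or biased
search trees.
\end{itemize}
We obtain the theorem with a new update algorithm, and do not analyze the
pseudo-code of~\cite{DD26}. We make no claim about speed in practice.

\section{Preliminaries and Related Work}\label{sec:prelim}

\myparagraph{Model}
We work in the binary fork-join model with an atomic
test-and-set~\cite{BFGS20}, which the compare-and-swap of~\cite{DD26} can
simulate. \defn{Work} counts all instructions, and \defn{depth} counts those
on a longest chain of dependences. A bound $O(f)$ holds \defn{with high
probability} (whp) if for every $c\ge1$ the quantity is $O(cf)$ with
probability at least $1-n^{-c}$. As usual for randomized search trees, the
updates are chosen independently of the random bits. Logarithms are in base
two, and $\lfloor\log x\rfloor$ for $x\le n$ is read from a table. A node
counts as its own ancestor.

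\myparagraph{Parallel Primitives}
We use only primitives that~\cite{DD26} also uses. On $m=O(n)$ items, each
of the following takes $O(m)$ expected work and $O(\log n)$ depth
whp~\cite{GSSB15,BFGS20}: prefix sums; filtering; \defn{semisort}, which
groups items with equal keys; and \defn{list contraction}, which computes
sums, minima and prefix sums along linked lists or simple cycles. The
\defn{Euler tour technique}~\cite{TV85} is a constant number of calls to
these. Given the edges of a forest and a set of vertices that meets every
tree, it roots each tree at its smallest vertex from the set and computes
all subtree sums, within the same bounds. The outputs of a fork-join
computation can be packed into an array at no asymptotic cost, by counting
up its recursion tree and then writing down it.

\subsection{Dynamic Sequences and Dynamic Trees}

In the \defn{batch-dynamic sequences problem}, a batch join receives pairs
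$(x,y)$, where $x$ ends one sequence and $y$ begins another, and
concatenates them. The pairs must not form a cycle. A batch split receives
pairs of consecutive elements and separates them. Parallel solutions are
known for $(a,b)$-trees~\cite{AS16}, skip lists~\cite{TDB19} and
treaps~\cite{DD26}.

In the \defn{batch-dynamic trees problem}, the vertices are $1,\dots,n$ and
each carries a value. A batch links or cuts $k$ edges, and the result must
be a forest. A \defn{connectivity query} asks whether two vertices are in
the same tree. A \defn{path query} combines the values on the path between
them under a constant-time associative and commutative operation.

Several of our ingredients are borrowed. Heavy paths, weights, reversal bits
and tilts are due to Sleator and Tarjan~\cite{ST83}. From~\cite{DD26} we
take the representation by biased zip-zip trees~\cite{GGT23}, the size
classes for child sets, the read-only queries, and the use of an Euler tour
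to direct new links. Marking ancestors in parallel appears in~\cite{TDB19}.
\Assemble{} is the bottom-up construction of Apetrei~\cite{Ape14}, and the
list contraction of~\cite{BFGS20} works in the same way. Our skeleton
resembles the compressed path trees of~\cite{ABT20}. The estimates on ranks
adapt standard arguments for skip lists and treaps~\cite{Pugh90,SA96,BR98}.
What we add is the update algorithm of Section~\ref{sec:update} and its
analysis through critical vertices.

\section{Batch-Parallel Treaps}

In this section we introduce the two routines, in the setting where they are
all that is needed.

\myparagraph{Review of Treaps}
Take a sequence, and a strict total order on its elements that we call
\defn{outranking}. The \defn{heap-ordered tree} of the sequence has the
highest element at its root, and the heap-ordered trees of the two remaining
sides as its subtrees. It follows from the definition that:
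\begin{itemize}[leftmargin=20pt,topsep=2pt]
\item[($\ast$)] $u$ is an ancestor of $v$ if and only if $u$ is the highest
element of the interval from $u$ to $v$, inclusive.
\end{itemize}
A treap is the heap-ordered tree for a uniformly random order. Its height is
$O(\log n)$ whp~\cite{SA96}. Appendix~\ref{app:treap} contains the proofs
for this section, including that of the following theorem
of~\cite[Section~4.1]{DD26}.

\begin{theorem}\label{thm:treap}
A batch of $k$ joins or splits on treaps with $n$ elements in total can be
processed in $O(k\log(1+n/k))$ expected work and $O(\log n)$ depth whp.
\end{theorem}

\subsection{Opening and Assembling}

During an update some elements are detached from their trees. We call these
\defn{open} and the others \defn{closed}. A \defn{gap} is a triple
$(T,a,b)$. Here $T$ is an intact, possibly empty, subtree of an old tree,
and the \defn{ends} $a$ and $b$ are the open elements just before and just
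after it. A missing end is a \defn{sentinel}, which outranks every element.
Thus a whole tree is a gap with two sentinels.

\myparagraph{Opening}
Algorithm~\ref{alg:open} subdivides a gap at its root for as long as a given
test holds. With a constant-time test, it does $O(1)$ work plus $O(1)$ per
opened element, and its depth is proportional to the height of $T$.

\begin{algorithm}[ht]
\small
\caption{$\Open(T,a,b)$, for a given test}\label{alg:open}
\lIf{$T$ is empty or $(T,a,b)$ fails the test}{output $(T,a,b)$}
\Else{
  Declare the root $u$ of $T$ open.\;
  Run $\Open(u.\mathit{left},a,u)$ and $\Open(u.\mathit{right},u,b)$ in
  parallel.\;
}
\end{algorithm}

\myparagraph{Assembling}
Algorithm~\ref{alg:assemble} is run on all gaps in parallel. A thread
attaches its tree to the lower-ranked of its two ends. The first thread to
reach an open element stops there, and the second carries on.

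\begin{algorithm}[ht]
\small
\caption{$\Assemble(T,a,b)$}\label{alg:assemble}
\While{$a$ or $b$ is not a sentinel}{
  Let $v$ be the lower-ranked of $a$ and $b$.\;
  \lIf{$v=a$}{attach $T$ as $v.\mathit{right}$ and set $v.\mathit{after}=b$}
  \lElse{attach $T$ as $v.\mathit{left}$ and set $v.\mathit{before}=a$}
  \lIf{test-and-set finds $v.\mathit{flag}$ clear}{\Return}
  Clear the flag and mark of $v$, and recompute its stored sums.\;
  $(T,a,b)\gets(\text{subtree of }v,\ v.\mathit{before},\ v.\mathit{after})$\;
}
Output $T$ as a finished tree.\;
\end{algorithm}

\begin{lemma}\label{lem:assemble}
Suppose that some sequences are each given as an alternating list of gaps
and open elements that begins and ends with a gap. Suppose that every gap is
heap-ordered and is outranked by both of its ends. Then \Assemble{} builds
the heap-ordered trees of the sequences, in work linear in the number of
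gaps and depth $O(\log n+h)$, where $h$ is the largest resulting height.
\end{lemma}

\subsection{Treap Batch Join and Batch Split}

We first \defn{mark} the ancestors of the elements named in the batch. One
thread per element climbs parent pointers, marking with test-and-set, and
stops at the first node that is already marked. The work is $O(1)$ per
thread and per marked node. We then run \Open{} on each tree whose root is
marked, with the test ``the root of $T$ is marked''.

A split $(x,y)$ replaces the empty gap between $x$ and $y$ by two empty
gaps, one from $x$ to a sentinel and one from a sentinel to $y$. A join does
the reverse. Finally, we run \Assemble{}.

\section{Batch-Parallel Link-Cut Trees}

We first review the data structure, then give the update algorithm, and then
explain why it opens few vertices.

\subsection{Review of Link-Cut Trees}

Every tree of the forest is rooted. The \defn{size} $s(v)$ is the number of
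vertices in the subtree of $v$. A child $c$ of $v$ is \defn{heavy} if
$2s(c)>s(v)$, and \defn{light} otherwise. We keep the invariant
of~\cite{ST83,DD26}.

\begin{invariant}[Heavy Preferred Child]\label{inv:heavy}
The preferred paths are the heavy paths, that is, the maximal paths whose
edges join vertices to their heavy children.
\end{invariant}

Paths are listed from top to bottom, and the first vertex is the
\defn{head}. The \defn{weight} $w(v)$ is one plus the total size of the
light children of $v$. We write $w(X)$ for the total weight of a set $X$.
The weight of a heavy path is the size of its head.

\myparagraph{Auxiliary Trees}
Each vertex draws, once and independently, an integer $g(v)\ge0$ with
$\Pr[g(v)\ge i]=2^{-i}$. Its \defn{rank} is
\[
  r(v)=\lfloor\log w(v)\rfloor+g(v).
\]
A larger rank outranks a smaller one. Ties are broken by a fixed secondary
rank and then by vertex name, so the order does not depend on the direction
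of a path. Our analysis holds for any choice of secondary ranks. The
\defn{auxiliary tree} of a heavy path is its heap-ordered tree, which for
random secondary ranks is a biased zip-zip tree~\cite{GGT23}.

The root of an auxiliary tree points to the forest parent of the head of its
path, if there is one. These pointers and the auxiliary trees form the
\defn{virtual forest}. We say \defn{virtual ancestor} for an ancestor in it.

\myparagraph{Stored Fields}
Each node has a bit that lazily reverses its auxiliary subtree $T$. \Open{}
pushes this bit to the children when it opens the node. The node also stores
$w(T)$, the combined value of $T$, and the \defn{tilt} of $T$ in both
directions. If $T$ lists $v_1,\dots,v_\ell$, its tilt is
\[
  \tau(T)=\max_i\Big(w(v_i)-\sum_{j>i}w(v_j)\Big),
  \qquad \tau(\emptyset)=-\infty.
\]
All of these follow from the children's fields in constant time. For
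example, if $T$ has root $u$, left subtree $A$ and right subtree $B$, then
$\tau(T)$ is the largest of $\tau(A)-w(u)-w(B)$, $w(u)-w(B)$ and $\tau(B)$.

\myparagraph{Child Sets}
The \defn{child set} of $v$ holds the auxiliary trees of its light children,
and knows their total weight. It finds a member with more than half of that
weight, if there is one, in constant time. A batch of $m$ insertions or
deletions in child sets takes $O(m)$ expected work and $O(\log n)$ depth
whp. Appendix~\ref{app:child} gives the implementation.

\subsection{Batch-Parallel LCT Updates}\label{sec:update}

We can now state the theorem of~\cite[Section~6.3]{DD26}. It is proved in
Appendix~\ref{app:lct}.

\begin{theorem}\label{thm:lct}
A link-cut tree that maintains Invariant~\ref{inv:heavy} and stores its
paths in biased zip-zip trees can process a batch of $k$ links or cuts in
$O(k\log(1+n/k))$ expected work and $O(\log n)$ depth whp. It answers a
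connectivity or path query in $O(\log n)$ time whp.
\end{theorem}

Let $F$ be the rooted forest before the batch. The \defn{terminals} are the
endpoints of the edges in the batch, together with the roots of the trees of
$F$ that contain them. There are at most $4k$ of them. In the new forest
$F'$, each tree that contains a terminal is rooted at its smallest terminal,
and the other trees keep their roots. Thus $F$ and $F'$ do not depend on the
random bits. We write $s'$ for sizes in $F'$.

Algorithm~\ref{alg:update} turns the structure for $F$ into the structure
for $F'$. We describe its six steps in turn.

\begin{algorithm}[ht]
\small
\caption{$\textsc{BatchUpdate}(\mathit{links},\mathit{cuts})$}
\label{alg:update}
\Open{} the virtual ancestors of the terminals.\;
Apply the batch to the skeleton, root it, and compute sizes.\;
\Open{} each bridge with the test $\tau(T)\ge s'(b)$.\;
Give each open vertex its new heavy child, weight and rank.\;
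\Open{} each gap with the test ``the root of $T$ outranks $a$ or $b$''.\;
\Assemble{} the gaps, and put the results in child sets.\;
\end{algorithm}

\myparagraph{Step 1: Terminals}
Mark the virtual ancestors of the endpoints. From each marked virtual root,
walk down to the first vertex of its auxiliary tree, pushing reversal bits
and marking along the way. Now exactly the virtual ancestors of the
terminals are marked. Remove the auxiliary trees with marked roots from
their child sets, and open them with the test ``the root of $T$ is marked''.

Consider the gaps of one of these heavy paths. The tree of the last gap, if
nonempty, becomes a member of the child set of the open vertex above it, and
the gap is dropped. If the head of the path has a parent, that parent is
open, and it replaces the sentinel of the first gap. Otherwise the head is a
terminal, so the first gap is empty, and it is dropped. We call the
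remaining gaps \defn{bridges}. In a bridge $(T,a,b)$, the tree $T$ lists the
interior of the forest path from $a$ down to $b$.

\myparagraph{Step 2: Skeleton}
The \defn{skeleton} is the forest whose vertices are the open vertices and
whose edges are the bridges. An edge to be cut has two open endpoints, so it
is the empty bridge above one of them. Delete these bridges, and add an
empty bridge for each link.

Use the Euler tour technique to root each tree of the skeleton at its
smallest terminal and to compute $s'(v)$ for every open $v$. In these
subtree sums, a bridge counts $w(T)$, and an open vertex counts one plus the
weight of its child set. If a bridge has changed direction, swap its ends
and flip its reversal bit.

\myparagraph{Step 3: Edges That Become Light}
Open every bridge with the test $\tau(T)\ge s'(b)$. The resulting gaps are
again bridges. When the root $u$ of $T$ is opened, record
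$s'(u)=w(u)+w(u.\mathit{right})+s'(b)$, where $w(u.\mathit{right})$ is the
weight of its right subtree. Afterwards no closed vertex changes its weight.

\myparagraph{Step 4: Heavy Children}
The child of $a$ on a bridge $(T,a,b)$ has size $w(T)+s'(b)$. If this child
is light, replace the end $a$ by a sentinel that remembers $a$.

Each open vertex $v$ that is no longer the upper end of any bridge looks in
its child set for a member $T$ with $2w(T)>s'(v)$. It removes this member,
or takes $T$ empty if there is none, and creates a gap from $v$ to a
sentinel with tree $T$. Each root of the skeleton creates an empty gap from
a sentinel to itself. Every open vertex now knows the size of its heavy
child, if it has one, and computes its new weight and rank.

\myparagraph{Step 5: Heap Order}
Open every gap with the test ``the root of $T$ outranks $a$ or $b$'', using
the new ranks.

\myparagraph{Step 6: Assembly}
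Run \Assemble{} on all gaps. If the upper sentinel of a finished tree
remembers a vertex $p$, point the root of the tree to $p$ and insert the
tree in the child set of $p$. Otherwise its root is a virtual root.

\subsection{Critical Vertices}\label{sec:critical}

The work of the algorithm is linear in the number of vertices it opens. The
following definitions, which only the analysis uses, let us count them.

\myparagraph{Segments}
Let $S$ consist of the terminals and the vertices on paths between
terminals. This set is the same in $F$ and $F'$. Indeed, a non-terminal in
$S$ lies on such a path with no terminal in its interior, and that path uses
no edge of the batch. In both forests, a tree that contains a terminal is
rooted at one, so $S$ is the set of ancestors of the terminals. The subtrees
that hang off $S$ contain no terminal and are the same in both forests. The
\defn{mass} $\mu(v)$ of $v\in S$ is one plus the total size of its children
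outside $S$. The masses sum to at most $n$.

A \defn{joint} is a terminal or a vertex of $S$ with at least three
neighbors in $S$. The leaves of the forest induced on $S$ are terminals, so
there are at most $8k$ joints. Every other vertex of $S$ has exactly two
neighbors in $S$. These vertices form at most $8k$ paths, since each such
path has its own joint directly below it. We call these paths
\defn{segments}, and we count each joint as a segment of one vertex. So at
most $16k$ segments partition $S$.

\myparagraph{Critical Vertices}
For $v\in S$, let $L(v)$ and $R(v)$ be the masses of the parts of its
segment strictly to either side of $v$, and let $d(v)=\min(L(v),R(v))$. A
vertex is \defn{critical} if it is in $S$ and
\[
  \mu(v)>d(v).
\]
All other vertices of the forest are \defn{ordinary}. The ends of every
segment are critical, and hence so are the terminals. Nothing here depends
on whether we start from $F$ or from $F'$. The work bound follows from two
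lemmas, which are proved in Appendix~\ref{app:cost}.

\begin{lemma}\label{lem:charge}
Every vertex opened by Algorithm~\ref{alg:update} is a virtual ancestor of a
critical vertex in the structure for $F$ or in the structure for $F'$.
\end{lemma}

\begin{lemma}\label{lem:count}
In either structure, the expected number of virtual ancestors of critical
vertices is $O(k\log(1+n/k))$.
\end{lemma}

\section{Conclusion}

We have shown that a link-cut tree can be updated in parallel by opening it
and assembling it again, and that one static count bounds the cost. It would
be interesting to learn whether this algorithm is competitive with the
implementations of~\cite{DD26}, and whether a similar count applies to
deterministic biased search trees.

\appendix

\section{Treap Proofs}\label{app:treap}

\begin{proof}[Proof of Lemma~\ref{lem:assemble}]
Let $Z$ be the heap-ordered tree of one of the sequences. By ($\ast$), an
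interval that is outranked by both of its neighbors is a subtree of $Z$,
possibly empty, and it hangs from the lower-ranked neighbor. Conversely,
every subtree is outranked by its two neighbors. Hence the gaps are subtrees
of $Z$, and we may view $Z$ as a full binary tree whose leaves are the gaps
and whose internal nodes are the open elements.

By induction from the leaves, each node of this tree is held by exactly one
thread, together with its finished subtree and the two neighbors of that
subtree. For the inductive step, the threads that hold the two children of
$v$ both select $v$. Each writes before its test-and-set, so the later one
sees both children and both neighbors, and it alone continues. Each open
element is thus visited twice, and no thread climbs more than $h+1$ steps.
Forking the threads adds $O(\log n)$ depth.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:treap}]
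After opening, the ends of a gap are sentinels or ancestors of the gap, so
they outrank it. Joins and splits alter only empty gaps, so
Lemma~\ref{lem:assemble} applies. The depth is $O(\log n)$ plus the old and
new heights, and the work is linear in the number of open elements.

At most $2k$ elements are named in the batch. On each side of each named
element, take the maximal run of unnamed elements. There are at most $4k$
runs, of total length at most $2n$. By ($\ast$), an unnamed open element is,
for some $j$, the $j$th element of a run and outranks the $j$ elements from
there back to the named one. This has probability $1/(j+1)$. A run of length
$\ell$ therefore contributes at most $\ln(1+\ell)$ in expectation, and by
concavity the total is $O(k\log(1+n/k))$.
\end{proof}

\section{Link-Cut Tree Proofs}\label{app:lct}

\subsection{Child Sets}\label{app:child}

The \defn{class} of a member $T$ is $\lfloor\log w(T)\rfloor$. Its weight
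never changes while it is stored. Each vertex keeps the total weight $W$ of
its set and, for each class, a circular doubly linked list with a header. A
member of weight more than $W/2$ has class $\lfloor\log W\rfloor$ or
$\lfloor\log W\rfloor-1$. Every member of these two classes weighs more than
$W/4$, so there are at most three, and we inspect them all.

To insert a batch, we semisort it by owner and class, chain each group
together, and splice it in after its header. The members deleted by a batch
form runs in their lists. List contraction finds the two surviving neighbors
of each run, and we link them to each other. A semisort by owner and a
prefix sum update the totals.

\myparagraph{Space}
A table of all headers takes $O(n\log n)$ words, and the rest of the data
structure takes $O(n)$. For linear space, keep only the headers of the at
most $n$ nonempty lists, in a chained hash table with $n$ slots and a random
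hash function. A lookup then costs $O(1)$ in expectation and $O(\log n)$
whp. Headers are added and removed by semisorting on the slot and treating
each slot sequentially. An update makes $O(1)$ parallel rounds of these
operations, so its bounds are unchanged.

\subsection{Height and Queries}\label{app:query}

\begin{lemma}\label{lem:height}
For any fixed rooted forest, the virtual forest has height $O(\log n)$ whp.
\end{lemma}

\begin{proof}
Fix a vertex. Its path to the virtual root visits heavy paths
$P_1,\dots,P_t$, and enters $P_i$ at a vertex $e_i$. Sizes at least double
across a light edge, so $t\le1+\log n$. Since $w(e_{i+1})>w(P_i)$,
\begin{equation}\label{eq:telescope}
  \sum_{i=1}^t\log\frac{w(P_i)}{w(e_i)}\le\log n .
\end{equation}
Scan each $P_i$ from $e_i$ toward its head, revealing ranks as we go. Call a
vertex after $e_i$ a \emph{record} if its rank is at least every earlier
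rank in the scan of $P_i$, and a \emph{strict} record if it is larger. By
($\ast$), every proper auxiliary ancestor of $e_i$ on this side is a record.

The strict records of $P_i$ have distinct integer ranks above $\log w(e_i)$.
So at most $1+\log(w(P_i)/w(e_i))$ of them have rank below $\log w(P_i)$,
which is $O(\log n)$ in total by~\eqref{eq:telescope}. A vertex $v\in P_i$
has rank at least $\log w(P_i)$ with probability at most $w(v)/w(P_i)$. The
number of such vertices, over all $i$, is a sum of independent indicators
with mean at most $t$. By a Chernoff bound, there are $O(\log n)$ strict
records whp.

For every integer $j$ we have $\Pr[r(v)>j\mid r(v)\ge j]\ge1/2$. So each
record is strict with probability at least $1/2$, whatever was revealed
before it. By Hoeffding's inequality, the probability that there are at
least $N$ records, with fewer than $N/4$ of the first $N$ strict, is at most
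$\exp(-N/8)$. Hence there are $O(\log n)$ records whp. The scan toward the
tails is symmetric, and a union bound over the vertices finishes the proof.
\end{proof}

\myparagraph{Queries}
Two vertices are connected if and only if they have the same virtual root.
For a path query, write down their two paths to this root, and walk down
them while tracking the parity of the reversal bits. The forest path between
the vertices consists of a prefix of each heavy path that only one of the
two visits, and an interval of the lowest heavy path that both visit. These
pieces are delimited by the entry vertices. So they are disjoint unions of
nodes on the two virtual paths and auxiliary subtrees that hang from those
nodes. Both queries therefore take time proportional to the height, and
neither modifies the structure.

\subsection{Batch Update Correctness}

\begin{lemma}\label{lem:correct}
Algorithm~\ref{alg:update} produces the data structure for $F'$.
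\end{lemma}

\begin{proof}
After Step~1, every member of a child set has an unmarked root. The virtual
descendants of that root form a subtree of $F$ with no marked vertex, and so
with no terminal. We call it a \emph{hanging} subtree. It is also a subtree
of $F'$, with the same heavy paths, weights and auxiliary trees.

In a tree that contains a terminal, every closed vertex lies on a bridge or
in a hanging subtree. A vertex $u$ on a bridge accounts, together with its
hanging subtrees, for exactly $w(u)$ vertices. Hence Step~2 computes the
correct sizes. Moreover, if a bridge $(T,a,b)$ lists $v_1,\dots,v_\ell$,
then $s'(v_i)=s'(b)+\sum_{j\ge i}w(v_j)$. So the next vertex down, which is
$b$ when $i=\ell$, is the heavy child of $v_i$ in $F'$ if and only if
\begin{equation}\label{eq:tilt}
  w(v_i)-\sum_{j>i}w(v_j)<s'(b).
\end{equation}
Step~3 stops only when~\eqref{eq:tilt} holds along every bridge. From then
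on, every closed vertex has the same weight and rank in $F'$ as in $F$.

Every child of an open vertex begins a bridge or a hanging subtree. A heavy
hanging child has more than half the weight of its child set. So Step~4
finds all heavy children. The gaps and open vertices then spell out exactly
the heavy paths of $F'$ that contain an open vertex. The other heavy paths
already have the right auxiliary trees.

Each gap is still heap-ordered, because its ranks are unchanged and the
outranking order ignores direction. After Step~5 it is outranked by its
ends. By Lemma~\ref{lem:assemble}, Step~6 builds the missing auxiliary
trees. The only light children absent from the child sets are those cut off
by sentinels in Step~4, and Step~6 inserts them.
\end{proof}

\subsection{Batch Update Cost Bounds}\label{app:cost}

We use the notation of Section~\ref{sec:critical}.

\begin{lemma}\label{lem:stable}
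The following hold in both $F$ and $F'$.
\begin{enumerate}[label=(\alph*),leftmargin=*,topsep=0pt]
\item An ordinary vertex $v\in S$ has weight $\mu(v)$, and its parent and
heavy child are its two neighbors on its segment.
\item A critical vertex $v$ has weight at least $1+d(v)$.
\end{enumerate}
Consequently, every ordinary vertex has the same weight, and the same
unordered pair of parent and heavy child, in $F$ and $F'$.
\end{lemma}

\begin{proof}
Let $v\in S$. If $d(v)=0$, then $v$ is critical and (b) is trivial.
Otherwise $v$ is interior to its segment, and its neighbors there are its
parent and a child $c$. The subtree of $c$ contains one side of the segment,
with all of its mass, and a joint. So $s(c)>d(v)$, and $s(v)=s(c)+\mu(v)$.

If $\mu(v)\le d(v)$, then $c$ is heavy and $w(v)=\mu(v)$. If $\mu(v)>d(v)$,
then either $c$ is heavy and $w(v)=\mu(v)>d(v)$, or $c$ is light and
$w(v)>s(c)>d(v)$. Finally, a vertex outside $S$ has the same parent and
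subtree in both forests.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:charge}]
Step~1 opens virtual ancestors of terminals, and terminals are critical.

When Step~3 opens the root of $T$, some vertex $v_i$ of $T$
violates~\eqref{eq:tilt}. Its two neighbors along the bridge were its parent
and heavy child in $F$, but are not in $F'$. By Lemma~\ref{lem:stable},
$v_i$ is critical, and the root of $T$ is its ancestor in the old structure.

When Step~5 opens the root $u$ of $T$, it outranks an end $v$ of the gap, as
well as the rest of $T$. By ($\ast$), $u$ is an ancestor of $v$ in the new
structure. It remains to show that $v$ is critical.

Suppose $v$ is ordinary, and let $z$ be the vertex of $T$ next to $v$. Then
$z$ is the parent or heavy child of $v$ in $F'$, and so also in $F$. If the
edge $vz$ were light in $F$, then $z$ would be an old virtual ancestor of
$v$. This is impossible, since $z$ is closed and a vertex is opened only
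after its old virtual parent. So $v$ is adjacent to the subtree $T$ on an
old heavy path, and thus outranked $u$ in the old structure. Neither rank
has changed, which is a contradiction.
\end{proof}

We need one estimate on ranks.

\begin{lemma}\label{lem:record}
A vertex $u$ in a fixed set $I$ outranks the rest of $I$ with probability
$O(w(u)/w(I))$.
\end{lemma}

\begin{proof}
Let $W=w(I)-w(u)$. We may assume $W\ge w(I)/2$, as the claim is otherwise
trivial. For an integer $j$, we have
$\Pr[r(v)\ge j]=\min(1,2^{\lfloor\log w(v)\rfloor-j})$. Therefore
\[
  \Pr[r(u)=j]\le w(u)2^{-j},\qquad
  \Pr[r(v)\le j]\le\exp(-w(v)2^{-j-2}).
\]
Put $z_j=W2^{-j-2}$. By independence, the probability in question is at most
\[
  \sum_j w(u)2^{-j}\exp(-z_j)=\frac{4w(u)}{W}\sum_j z_j\exp(-z_j).
\]
The last sum is $O(1)$, because $z_j$ halves at each step.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
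Fix one of the two forests. When the virtual path from a critical vertex
passes to a new heavy path, it enters at a vertex that has a light child in
$S$. That vertex is critical by Lemma~\ref{lem:stable}(a). So it suffices to
count ancestors of critical vertices within their own auxiliary trees.

The two \emph{runs} of a critical vertex $f$ are the maximal stretches of
ordinary vertices directly above and below $f$ on its heavy path. List a run
$X$ as $u_1,u_2,\dots$, moving away from $f$. By ($\ast$), every ordinary
vertex that we must count is some $u_j$, in a run of some $f$, that outranks
$f,u_1,\dots,u_{j-1}$. By Lemma~\ref{lem:record}, the expected number of
these in $X$ is at most a constant times
\begin{equation}\label{eq:run}
  \sum_j\frac{w(u_j)}{w(f)+w(u_1)+\dots+w(u_j)}
  \le\ln\Big(1+\frac{w(X)}{w(f)}\Big).
\end{equation}

Now fix a segment of mass $M$. Let $f_1,\dots,f_t$ be its critical vertices,
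ordered so that $L$ increases. Put $x_i=1+L(f_i)$ and $y_i=1+R(f_i)$, with
$x_{t+1}=y_0=1+M$, and define
\[
  \rho_i=\frac{x_{i+1}}{x_i}\cdot\frac{y_{i-1}}{y_i}.
\]
Both factors are at least $1$. We have $x_{i+1}\ge x_i+\mu(f_i)$ and
$y_{i-1}\ge y_i+\mu(f_i)$, and criticality says that
$\mu(f_i)\ge\min(x_i,y_i)$. So one of the factors is at least $2$, and
$\rho_i\ge2$.

Let $X$ be a nonempty run of $f_i$. If $u_1\notin S$, then $X$ lies in a
subtree that hangs off $S$ at $f_i$, and $w(X)\le\mu(f_i)$. If $u_1\in S$,
then by Lemma~\ref{lem:stable}(a), $X$ is the part of the segment strictly
between $f_i$ and $f_{i-1}$ or $f_{i+1}$, and its weight is its mass. In
every case $w(X)\le\min(x_{i+1},y_{i-1})$. With Lemma~\ref{lem:stable}(b),
this gives
\[
  \frac{w(X)}{w(f_i)}\le\frac{\min(x_{i+1},y_{i-1})}{\min(x_i,y_i)}\le\rho_i .
\]
By~\eqref{eq:run}, $f_i$ and its two runs contribute $1+O(\log(1+\rho_i))$
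in expectation, which is $O(\log\rho_i)$ since $\rho_i\ge2$. The product
telescopes:
\[
  \prod_{i=1}^t\rho_i=\frac{x_{t+1}}{x_1}\cdot\frac{y_0}{y_t}=(1+M)^2 .
\]
So the segment contributes $O(\log(1+M))$. There are at most $16k$ segments,
of total mass at most $n$. By concavity, their contributions sum to
$O(k\log(1+n/k))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lct}]
Lemma~\ref{lem:correct} shows that the structure is maintained. Let $m$ be
the number of vertices that a batch opens, and let $h$ be the larger of the
old and new virtual heights. Algorithm~\ref{alg:update} has a constant
number of phases, each on $O(k+m)$ items. A phase is a marking pass, a round
of calls to \Open{} or \Assemble{}, a parallel loop with constant-time
iterations, a batch of child set operations, or a primitive from
Section~\ref{sec:prelim}. The primitives use fresh random bits. So, given
the ranks, the batch takes $O(k+m)$ expected work and $O(\log n+h)$ depth
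whp.

The rooted forests $F$ and $F'$ and the critical set are independent of the
random bits. Lemmas~\ref{lem:charge} and~\ref{lem:count} therefore give
$\mathbb{E}[m]=O(k\log(1+n/k))$, and Lemma~\ref{lem:height} gives
$h=O(\log n)$ whp. By Appendix~\ref{app:query}, the bound on the height also
bounds the time of a query.
\end{proof}

\end{document}
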